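# Instability of confined tumours and generic invasion in Cahn–Hilliard systems with chemotaxis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether a chemotactic tumour with small surface tension can remain dormant. For the quasi-static Cahn–Hilliard system of Garcke and Lam without active transport, we prove that every macroscopic stationary tumour which leaves part of the nutrient source uncovered is linearly unstable. This holds in two and three dimensions, with no assumption on shape, topology or perimeter. For a version of the system with active transport, vascular supply and affine kinetics, we also determine the outcome of the instability. Generic solutions either dissolve or invade the entire domain, however large it is. In particular, there are spheroids which are stable under radial perturbations, but whose generic small perturbations lead to complete invasion.

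## 1 Introduction

Garcke and Lam [8] proved well-posedness for a diffuse interface model of tumour growth derived in [9]. With constant mobilities and a quasi-static nutrient, the model reads
$$
\begin{aligned}
\partial_t\varphi&=\Delta\mu+(\lambda_p\sigma-\lambda_a)h(\varphi)&&\text{in }\Omega,\\
\mu&=A\big(\Psi'(\varphi)-\varepsilon^2\Delta\varphi\big)-\chi\sigma&&\text{in }\Omega,\\
0&=\Delta\sigma-\eta\Delta\varphi-\lambda_c\sigma h(\varphi)&&\text{in }\Omega,\\
0&=\partial_\nu\varphi=\partial_\nu\mu,\qquad \partial_\nu\sigma=K(\sigma_\infty-\sigma)&&\text{on }\Gamma:=\partial\Omega .
\end{aligned}\tag{1.1}
$$
Here $\varphi\approx1$ in the tumour, $\varphi\approx-1$ in healthy tissue, $\mu$ is the chemical potential and $\sigma$ is the nutrient. The constants $\lambda_p,\lambda_a,\lambda_c$ are the rates of proliferation, apoptosis and consumption, while $\chi$ and $\eta$ measure chemotaxis and active transport. The surface tension is proportional to $A\varepsilon$. We use the standard choices
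$$\Psi(s)=\tfrac14(s^2-1)^2,\qquad h(s)=\tfrac12(1+s).$$

A main purpose of such models is to explain invasion. Lack of nutrient stops the growth of a spherical tumour, and the simulations in [4, 5, 9] suggest that the tumour escapes by losing its shape. Instability of the sphere alone does not establish this, because the tumour could settle into some other confined shape. One has to exclude all stable confined states and then control the dynamics.

We carry out the first step for (1.1) with $\eta=0$. We carry out both steps for the system
$$
\begin{aligned}
\partial_t\varphi&=\Delta\mu+\lambda_p(\sigma-\sigma_\infty)-\lambda_a(\varphi-\varphi_\infty),\\
\mu&=\Psi'(\varphi)-\varepsilon^2\Delta\varphi-\chi\sigma,\\
0&=\Delta\sigma-\eta\Delta\varphi-\lambda_b(\sigma-\sigma_\infty)-\lambda_c(\varphi-\varphi_\infty),
\end{aligned}\tag{1.2}
$$
with homogeneous Neumann conditions. In (1.2) the nutrient is supplied by a vasculature at rate $\lambda_b$, and the kinetics are linearised about a homogeneous host state $(\varphi_\infty,\sigma_\infty)$.

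The mechanism is that of Mullins and Sekerka [15]: an interface facing a supersaturated phase is unstable. Three obstacles arise when this is applied to arbitrary steady states.

1. There is no bound on the perimeter, so no limiting interface need exist as $\varepsilon\to0$.
2. The linearisation of (1.1) is not self-adjoint, so a test function does not by itself produce an unstable eigenvalue.
3. To distinguish invasion from dormancy, the estimates for (1.2) must be independent of the size of $\Omega$.

We overcome the first by a quantitative Liouville theorem and Hopf's lemma, which together locate one point with a sharp transition. The second is resolved by a trace inequality, and the third by working only with local estimates and maximum principles.

We now compare with earlier work. For free boundary tumour models, the stability of the sphere is well understood [6, 7, 11], and a linear analysis including chemotaxis and active transport is given in [9]. These results concern perturbations of radial solutions.

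System (1.2) contains the Cahn–Hilliard–Oono equation. This is the gradient flow of the Ohta–Kawasaki energy, and also a basic model for dividing active droplets [20]. Uniform distribution is known for *global minimisers* of that energy [1, 18]. The closest earlier result on *stable* states is due to Nishiura and Suzuki [16], who showed for activator–inhibitor systems that stable patterns cannot have a smooth limiting interface. We make no assumption on the limit. Generic invasion does not seem to have been proved before in a Cahn–Hilliard tumour model.

Section 2 states the results, and Section 3 contains the estimates common to both systems. Section 4 treats (1.1) and Section 5 treats (1.2). Section 6 discusses the limits of the method.

## 2 Main results

**Notation and useful preliminaries.** Let $d\in\{2,3\}$ and fix a smooth bounded domain $\Omega_0\subset\mathbb R^d$. We take $\Omega=L\Omega_0$ with $L\ge1$. If $f\in C^2(\overline\Omega)$ and $\partial_\nu f=0$, then $\Delta f\le0$ at every local maximum in $\overline\Omega$. Moreover, local elliptic estimates give
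$$\|f\|_{C^{1,1/2}(\overline\Omega)}\le C(\|f\|_{L^\infty}+\|\Delta f\|_{L^\infty})\tag{2.1}$$
with $C$ independent of $L$.

Let $\mathcal N$ denote $-\Delta$ with Neumann conditions. For $\psi$ with zero mean, set $\|\psi\|_*:=\|\nabla\mathcal N^{-1}\psi\|_{L^2}$. To a smooth function $\varphi$ we associate
$$\vartheta:=\Psi'(\varphi)-\varepsilon^2\Delta\varphi,\qquad Q(\psi):=\int_\Omega\varepsilon^2|\nabla\psi|^2+\Psi''(\varphi)\psi^2 .$$
Differentiate the definition of $\vartheta$ in a direction $e$ and test with $\zeta^2\partial_e\varphi$, where $\zeta$ is Lipschitz with compact support in $\Omega$. This gives
$$Q(\zeta\partial_e\varphi)=\int_\Omega\varepsilon^2(\partial_e\varphi)^2|\nabla\zeta|^2+\zeta^2\,\partial_e\varphi\,\partial_e\vartheta .\tag{2.2}$$
Steady states are understood to be classical, and hence smooth.

**Assumption 2.1.** In (1.1), $\Omega=\Omega_0$ and $\eta=0$. The constants $\lambda_p,\lambda_a$ are non-negative, and $\lambda_c,\chi,K,\sigma_\infty$ are positive.

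**Definition 2.1.** Let $m,r>0$. A steady state of (1.1) is an *$(m,r)$-confined tumour* if $|\{\varphi\ge0\}|\ge m$, and $\varphi\le-\frac23$ in $B_r(x_1)\cap\Omega$ for some $x_1\in\Gamma$.

**Theorem 2.1 (Instability of all confined tumours).** *Suppose Assumption 2.1 holds, and let $m,r>0$. There exist $\delta_0,A_0>0$, and for each $A\ge A_0$ some $\varepsilon_0>0$, with the following property. If $\varepsilon\le\varepsilon_0$, then the linearisation of (1.1) at any $(m,r)$-confined tumour with $|\varphi|\le1+\delta_0$ has an eigenvalue with real part at least $\varepsilon^{-1/200}$.*

The bound on $|\varphi|$ says that the state is close to the physical range $[-1,1]$. Any positive amount of chemotaxis suffices.

**Assumption 2.2.** In (1.2), $\lambda_b>0$ and $\lambda_p,\lambda_a,\lambda_c,\chi,\eta\ge0$. With $z:=\sqrt{1+\chi\eta}$,
$$a_0:=\lambda_a+\frac{\lambda_p\lambda_c}{\lambda_b}>0,\qquad \chi\ge\frac{\lambda_p}{\lambda_b},\qquad -z<\varphi_\infty<-\frac z{\sqrt3}.$$

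The pure phases of (1.2) are $\pm z$. The last condition makes the host metastable, so that a tumour does not form spontaneously.

Put $u:=\varphi-\varphi_\infty$. The nutrient equation gives $\sigma-\sigma_\infty=\eta u-(\lambda_b\eta+\lambda_c)(\lambda_b+\mathcal N)^{-1}u$. The mean of $u$ decays like $e^{-a_0t}$, and we work in the invariant space
$$X:=\Big\{u\in H^2(\Omega):\ \partial_\nu u=0,\ \int_\Omega u=0\Big\}.$$
Set $b:=(\lambda_b\eta+\lambda_c)(\chi-\lambda_p/\lambda_b)\ge0$ and $W(s):=\frac14(s^2-z^2)^2$. Eliminating $\sigma$ turns (1.2) into
$$\partial_tu=-\mathcal N\big(W'(\varphi)-\varepsilon^2\Delta u+\mathcal Ku\big),\qquad \mathcal K:=a_0\mathcal N^{-1}+b(\lambda_b+\mathcal N)^{-1}.\tag{2.3}$$
This is the gradient flow, with respect to $\|\cdot\|_*$, of
$$E(u):=\int_\Omega\frac{\varepsilon^2}2|\nabla u|^2+W(\varphi)-W(\varphi_\infty)-W'(\varphi_\infty)u+\frac12u\,\mathcal Ku .$$
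A steady state $u\in X$ is called *stable* if $E''(u)\ge0$ on functions with zero mean.

**Definition 2.2.** A state $\varphi$ is *$\delta$-invaded* if for all $x\in\overline\Omega$ and both signs,
$$\left|\frac{|\{|\varphi\mp z|<\delta\}\cap B_\delta(x)\cap\Omega|}{|B_\delta(x)\cap\Omega|}-\frac{z\pm\varphi_\infty}{2z}\right|<\delta .$$

For small $\delta$, the tumour then occupies a fixed positive fraction of every ball of radius $\delta$.

**Theorem 2.2 (Stable states fill the domain).** *Suppose Assumption 2.2 holds. For every $\delta>0$ there is $\varepsilon_0>0$, independent of $L$, such that for $\varepsilon\le\varepsilon_0$ every stable steady state $u\ne0$ of (2.3) is $\delta$-invaded.*

**Theorem 2.3 (Generic invasion).** *In the setting of Theorem 2.2, equation (2.3) has a unique global solution for every $u_0\in X$, and this solution converges in $X$ to a steady state. There is a set $\mathcal Z\subset X$, which is meagre and null for every non-degenerate Gaussian measure, such that for $u_0\notin\mathcal Z$ the limit is either $0$ or $\delta$-invaded. If in addition $E(u_0)<0$, the limit is $\delta$-invaded.*

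**Theorem 2.4 (Dormant spheroids).** *Suppose Assumption 2.2 holds and $\varphi_\infty+z$ is sufficiently small, depending on the other coefficients. There is $\varepsilon_1>0$ such that for $\varepsilon\le\varepsilon_1$ and $\Omega=B_L$, $L\ge3$, equation (2.3) has a radial steady state $u_*$ with $E(u_*)<0$ and $\{\varphi_*>0\}=B_R$, $0<R<1$. It is Lyapunov stable under radial perturbations in $X$.*

Thus, for small $\varepsilon$, radial data near $u_*$ stay near $u_*$ for all time. Generic data near $u_*$ produce a tumour whose final volume is proportional to $|B_L|$, for arbitrarily large $L$.

## 3 Useful estimates

Let $s_*:=1/\sqrt3$ and $c_*:=\Psi'(-s_*)$. We denote by $G_-$ and $G_+$ the inverses of $\Psi'$ on $(-\infty,-s_*]$ and $[s_*,\infty)$.

### 3.1 Liouville theorems

In this subsection we consider
$$\Delta\varphi=\Psi'(\varphi)-c,\qquad q(\xi):=\int|\nabla\xi|^2+\Psi''(\varphi)\xi^2 .\tag{3.1}$$
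The first lemma is a quantitative form of a Liouville theorem of Liu, Wang, Wei and Wu [13]. It uses the test function of Sternberg and Zumbrun [19] and the function $P$ of Modica [14].

**Lemma 3.1.** *Let $M\ge1$ and $0<c_1<c_*$. There exist $\theta,C>0$ with the following property. Let $R\ge C$, and let $\varphi$ solve (3.1) in $B_{2R}$, where $c$ is a function and*
$$|\varphi|\le M,\quad|c|\le c_1,\quad|\nabla c|\le MR^{-4},\quad q(\xi)\ge-MR^{-2}\|\xi\|_{L^2}^2\quad\forall\xi\in H^1_0(B_{2R}).$$
*If $\Psi''(\varphi(0))\le\theta$, then $|c(0)|\le CR^{-1/15}$.*

*Proof.* Choose $\theta>0$ such that $\Psi''\circ G_\pm\ge2\theta$ on $[-c_1,c_1]$. The function $\varphi$ is bounded in $C^2(B_{2R-1})$.

Let $p:=|\nabla\varphi|$. Put $\mathcal A^2:=|D^2\varphi|^2-|\nabla p|^2$ on $\{p>0\}$ and $\mathcal A:=0$ elsewhere. Computing $\Delta\sqrt{p^2+s^2}$ and letting $s\to0$, we find that
$$\mathfrak m:=\Delta p-\Psi''(\varphi)p+MR^{-4}\ge C^{-1}\mathcal A^2\tag{3.2}$$
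is a non-negative measure.

*Step 1: an interface point near which $\mathfrak m$ is small.* Put $\ell:=R^{1/2}$, $N:=\log^2R$ and $\zeta:=(e^{-|y|/\ell}-e^{-\ell})_+$. Up to errors $O(e^{-\ell})$, which are absorbed below, we have $|\nabla\zeta|\le\zeta/\ell$, and $\zeta$ varies by a bounded factor over distances $2N$.

Let $\{y_j\}$ be a maximal $1$-separated subset of $\{y\in B_R:\Psi''(\varphi(y))\le\theta\}$ containing $0$. Set $J:=\sum_j\zeta(y_j)^2\ge\frac12$. By (2.2),
$$\theta\int p^2\zeta^2-CJ\le q(p\zeta)\le\sum_iq(\zeta\partial_i\varphi)\le C\ell^{-2}\Big(1+\int p^2\zeta^2\Big).$$
Hence $\int p^2\zeta^2\le CJ$ and $q(p\zeta)\le C\ell^{-2}J$.

Let $\omega$ be a $1$-Lipschitz cut-off which equals $1$ on $\bigcup_jB_N(y_j)$ and vanishes outside $\bigcup_jB_{N+1}(y_j)$. Then $\|\zeta\omega\|_{H^1}^2\le CN^dJ$. The Cauchy–Schwarz inequality for the non-negative form $q+MR^{-2}\|\cdot\|_{L^2}^2$ yields
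$$\int\zeta^2\omega\,d\mathfrak m=-q(p\zeta,\zeta\omega)+O(\ell^{-1}N^dJ)\le C\ell^{-1}N^dJ .$$
Each point lies in at most $CN^d$ of the balls $B_N(y_j)$. So one of the points $y_j$, which we call $y_0$, satisfies
$$\mathfrak m(B_N(y_0))\le CN^{2d}\ell^{-1}\le R^{-2/5}.\tag{3.3}$$

*Step 2: two consequences of (3.3).* Put $\tau:=R^{-1/15}$ and $F(s):=\Psi(s)-c(0)s$. For $y\in B_{N-3}(y_0)$, let $w\ge0$ be the integrable solution of $(-\Delta+3M^2)w=\mathfrak m|_{B_3(y)}$ in $\mathbb R^d$. Then $\|w\|_{L^1}\le R^{-2/5}$, and $p+w$ is a non-negative supersolution of $-\Delta+3M^2$ in $B_3(y)$.

By the weak Harnack inequality and the Lipschitz bound on $p$, we have for $0<s<1$
$$\int_{B_2(y)}p\le Cs^{-d}\int_{B_s(y)}(p+w)\le C\big(p(y)+s+s^{-d}R^{-2/5}\big).$$
Take $s=R^{-1/10}$. Interior estimates for the equation satisfied by $\partial_i\varphi$ now give
$$|D^2\varphi|+|F'(\varphi)|\le C(p+\tau)\quad\text{in }B_{N-3}(y_0).\tag{3.4}$$

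Next, $P:=\frac12p^2-F(\varphi)$ satisfies $\nabla P=D^2\varphi\nabla\varphi-\Delta\varphi\nabla\varphi+O(R^{-3})$. The second derivative in the direction of $\nabla\varphi$ cancels in this expression, so $|\nabla P|\le C(\mathcal A+R^{-3})$. Since $\mathcal A$ is bounded, (3.2) and (3.3) give $\|\nabla P\|_{L^4(B_N(y_0))}\le CR^{-1/10}$. By Morrey's inequality,
$$\operatorname{osc}_{B_N(y_0)}P\le\tau .\tag{3.5}$$

*Step 3: conclusion.* Follow the gradient line of $\varphi$ upwards from $y_0$. As long as $p>\tau$, (3.4) gives $p\ge C^{-1}(|F'(\varphi)|+\tau)$. The three zeros of $F'$ are uniformly simple, so this part of the line has length at most
$$C\int_{-M}^M\frac{ds}{|F'(s)|+\tau}\le C\log R<\frac N2 .$$
We therefore reach a point $y_+\in B_{N/2}(y_0)$ with $p(y_+)\le\tau$ and $\varphi(y_+)\ge\varphi(y_0)$.

By (3.4), $\varphi(y_+)$ is within $C\tau$ of a zero of $F'$. Suppose this were the middle zero. Then (3.4) and Gronwall's inequality would give $\Psi''(\varphi)\le-C^{-1}$ on a ball whose radius tends to infinity with $R$, contradicting the bound on $q$. Since $\Psi''(\varphi(y_0))\le\theta$, it follows that $\varphi(y_+)=G_+(c(0))+O(\tau)$.

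Descending instead, we find $y_-$ with $p(y_-)\le\tau$ and $\varphi(y_-)=G_-(c(0))+O(\tau)$. By (3.5), the two local minima of $F$ differ by $O(\tau)$. As a function of $c(0)$, their difference vanishes at $0$ and has derivative $G_+-G_-\ge2s_*$. Hence $|c(0)|\le C\tau$. ∎

**Lemma 3.2.** *Let $c$ be constant, and let $\varphi$ be a bounded solution of (3.1) in $\mathbb R^d$ with $q\ge0$.*

*(i) If $c\ne0$, or if $\varphi$ does not change sign, then $\varphi\equiv G_-(c)$ or $\varphi\equiv G_+(c)$.*

*(ii) If $c=0$, then $R^{-d}\int_{B_R}\Psi(\varphi)\to0$ as $R\to\infty$, uniformly in $\varphi$.*

*Proof.* (i) Taking limits of translates, we see that $\Psi'(\sup\varphi)\le c\le\Psi'(\inf\varphi)$. This settles the case $|c|>c_*$. It also settles $0<|c|<c_*$, because Lemma 3.1 then gives $\Psi''(\varphi)>0$ everywhere.

Let $c=c_*$; the case $c=-c_*$ is symmetric. If $\varphi$ is not constant, then $w:=\varphi+s_*$ satisfies
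$$\inf w=0,\qquad 0<w\le3s_*,\qquad-\Delta w=w^2(3s_*-w)\ge0.$$
This is impossible for $d=2$. For $d=3$ we have $w\ge C^{-1}/|y|$ for $|y|\ge1$, and the spherical means $\bar w(r)$ decrease to $0$. For large $r$ we thus have $w\le s_*$ on half of the sphere, and so $-(r^2\bar w')'\ge C^{-1}$. This forces $\bar w\to-\infty$, a contradiction.

Finally let $c=0$ and, say, $\varphi\ge0$. Either $\varphi\equiv1$ or $\inf\varphi=0$. In the second case a limit of translates vanishes identically, by the strong maximum principle. This contradicts $q\ge0$.

(ii) These solutions satisfy $|\varphi|\le1$ and form a compact set in $C^2_{\rm loc}$. Put $\mathfrak m:=\Delta p-\Psi''(\varphi)p$. For a standard cut-off $\zeta$ at scale $R$, the argument of Step 1 above gives
$$\mathfrak m(B_R)\le|q(p\zeta,\zeta)|+CR^{d-1}\le CR^{d-1}.$$

If $\mathfrak m=0$, then either $\varphi\equiv\pm1$, or $p>0$ and $\mathcal A=p\,|\nabla(\nabla\varphi/p)|=0$. In the latter case $\varphi$ is a planar $\tanh$ profile. In both cases $N^{-d}\int_{B_N}\Psi(\varphi)\le C_0/N$.

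By compactness, for each $N$ there is therefore $N'$ such that, for all $\varphi$ and $y$,
$$N^{-d}\int_{B_N(y)}\Psi(\varphi)\le 2C_0/N+N'\,\mathfrak m(B_{N'}(y)).$$
Average over $y\in B_R$, let $R\to\infty$, and then let $N\to\infty$. ∎

### 3.2 Almost stable sequences

**Definition 3.1.** Let $\varepsilon_k\to0$ and $\Omega_k=L_k\Omega_0$ with $L_k\ge1$. A sequence of smooth functions $\varphi_k$ with $\partial_\nu\varphi_k=0$ is *almost stable* if $\varphi_k,\vartheta_k,\nabla\vartheta_k,\Delta\vartheta_k$ are uniformly bounded and
$$Q_k(\psi)\ge-\varepsilon_k^{-1/200}\|\psi\|_*^2\quad\text{for all }\psi\in H^1(\Omega_k)\text{ with zero mean.}\tag{3.6}$$
We write $T_k:=\{\varphi_k=0\}\subset\overline{\Omega_k}$.

Fix $x_k\in\overline{\Omega_k}$, pass to the variable $y=(x-x_k)/\varepsilon_k$, and put $R:=\varepsilon_k^{-1/4}$. We claim that
$$q(\xi)\ge-CR^{-2}\|\xi\|_{L^2}^2\tag{3.7}$$
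for every $H^1$ function $\xi$ on the rescaled domain which vanishes outside $B_{2R}$.

To see this, cancel the integral of $\xi$ by a bump of width comparable to $R^2$, supported in $B_{CR^2}\setminus B_{2R}$. The squared $H^1$ norm of this bump is at most $CR^{-d}\|\xi\|^2_{L^2}$. In the original variables, the corrected function $\psi$ is supported in a ball of radius $C\varepsilon_k^{1/2}$. Poincaré's inequality gives $\|\psi\|_*^2\le C\varepsilon_k\|\psi\|_{L^2}^2$, and (3.7) follows from (3.6).

**Lemma 3.3.** *For an almost stable sequence, $\varepsilon_k|\nabla\varphi_k|\le C$ and the following hold.*

*(i) Suppose $(\varphi_k(x_k),\vartheta_k(x_k))\to(s,c)$, and that $c\ne0$ or $\liminf\operatorname{dist}(x_k,T_k)>0$. Then $s=G_-(c)$ or $s=G_+(c)$. In particular, $\sup_{T_k}|\vartheta_k|\to0$.*

*(ii) If $\vartheta_k\to0$ uniformly, then $\int_{B_1(x)\cap\Omega_k}\Psi(\varphi_k)\to0$ uniformly in $x$.*

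*Proof.* The gradient bound is (2.1) on $\Omega_k/\varepsilon_k$. Along a subsequence, $\varphi_k(x_k+\varepsilon_k\,\cdot)$ converges to a bounded solution of (3.1) with constant $c$. The limit is defined on $\mathbb R^d$, or on a half-space with Neumann conditions, in which case we reflect it evenly. By (3.7) it satisfies $q\ge0$, so Lemma 3.2(i) gives (i).

If $\vartheta_k\to0$, Lemma 3.2(ii) shows that the mean of $\Psi(\varphi_k)$ over $B_{N\varepsilon_k}(x)$ tends to zero as first $k\to\infty$ and then $N\to\infty$. This is uniform over points $x$ at distance at least $\varepsilon_k^{1/2}$ from the boundary. Integrating in $x$ gives (ii). ∎

The next result is the Mullins–Sekerka instability in the form we need.

**Lemma 3.4.** *Consider an almost stable sequence, translated so that each $\Omega_k$ contains a fixed ball $B$ about $0$. Suppose $\vartheta_k\to\vartheta$ in $C^1(B)$, with $\vartheta(0)=0$ and $\nabla\vartheta(0)\ne0$. Then it is impossible that, on every compact subset of $B\cap\{\vartheta\ne0\}$, we have $\varphi_k\vartheta<0$ for all large $k$.*

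*Proof.* Suppose otherwise, and let $e:=\nabla\vartheta(0)/|\nabla\vartheta(0)|$. Choose a small cylinder with axis $e$ on which $\partial_e\vartheta_k\ge C^{-1}$ and $|\vartheta_k|\le\frac14$, such that $\vartheta>0$ on its top and $\vartheta<0$ on its bottom.

By (3.7) and Lemma 3.1, $\Psi''(\varphi_k)>\theta$ wherever $|\vartheta_k|>\tau:=C\varepsilon_k^{1/60}$. Following lines parallel to $e$ to the top and the bottom, we obtain
$$\varphi_k<-s_*\ \text{ on }\{\vartheta_k>\tau\},\qquad\varphi_k>s_*\ \text{ on }\{\vartheta_k<-\tau\}.\tag{3.8}$$

Put $\rho:=\varepsilon_k^{1/180}$, and let $\bar x_k\to0$ be zeros of $\vartheta_k$. The layer $\{|\vartheta_k|\le2\tau\}$ meets $B_{2\rho}(\bar x_k)$ in a set of measure at most $C\tau\rho^{d-1}$. Outside the layer we use (2.2), with a cut-off which vanishes on $\{|\vartheta_k|\le\tau\}$ and has gradient at most $C/\tau$. Since $\varepsilon_k|\nabla\varphi_k|\le C$, we find
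$$\int_{B_\rho(\bar x_k)}\varepsilon_k^2|\nabla\varphi_k|^2\le C\tau\rho^{d-1}+C\varepsilon_k^2(\tau^{-2}+\varepsilon_k^{-1})\rho^d=o(\rho^{d+1}).$$

Let $\zeta:=(1-|x-\bar x_k|^2/\rho^2)_+$. By (2.2) and an integration by parts,
$$Q_k(\zeta\partial_e\varphi_k)=o(\rho^{d-1})-\int\varphi_k\,\partial_e(\zeta^2)\,\partial_e\vartheta_k-\int\varphi_k\zeta^2\partial_e^2\vartheta_k .$$
The last term is $O(\rho^{5d/6})=o(\rho^{d-1})$, because $D^2\vartheta_k$ is locally bounded in $L^6$.

On $B_\rho(\bar x_k)$ we have $\vartheta_k=|\nabla\vartheta(0)|\,e\cdot(x-\bar x_k)+o(\rho)$. By (3.8), outside a set of measure $o(\rho^d)$ the function $\varphi_k$ has the sign of $\partial_e(\zeta^2)$ and modulus at least $s_*$. Hence
$$Q_k(\zeta\partial_e\varphi_k)\le-C^{-1}\rho^{d-1}.$$

Take two such cut-offs $\zeta_1,\zeta_2$, with disjoint supports in a ball of radius $C\rho$. Choose $t_1^2+t_2^2=1$ so that $\psi:=(t_1\zeta_1+t_2\zeta_2)\partial_e\varphi_k$ has zero mean. Integration by parts and Poincaré's inequality give $\|\psi\|_*^2\le C\rho^d$. Therefore $Q_k(\psi)\le-C^{-1}\varepsilon_k^{-1/180}\|\psi\|_*^2$, which contradicts (3.6). ∎

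## 4 Instability of confined tumours

### 4.1 A priori estimates

Consider a steady state as in Theorem 2.1, so that $-\delta_0\le h(\varphi)\le2$. For small $\delta_0$, the operator $-\Delta+\lambda_ch(\varphi)$ with the Robin condition is uniformly coercive and obeys the comparison principle. Hence $C^{-1}\le\sigma\le C$, and $\sigma$ is bounded in $W^{2,6}$.

The function $\sigma_\infty-\sigma$ solves $-\Delta(\sigma_\infty-\sigma)=\lambda_c\sigma h(\varphi)$ with a homogeneous Robin condition. The corresponding Green's function has a positive lower bound. After decreasing $\delta_0$, we obtain
$$\sigma_\infty-\sigma\ge C^{-1}m-C\delta_0>0\quad\text{in }\overline\Omega .\tag{4.1}$$

Since $A\vartheta=\mu+\chi\sigma$, we have
$$A\Delta\vartheta=(\chi\lambda_c\sigma-\lambda_p\sigma+\lambda_a)h(\varphi),\qquad A\partial_\nu\vartheta=\chi K(\sigma_\infty-\sigma).\tag{4.2}$$
The mean of $\vartheta$ equals that of $\Psi'(\varphi)$. Thus $\vartheta$ is bounded in $W^{2,6}$ and $|\nabla\vartheta|\le C/A$, with constants independent of $\varepsilon$ and of $A\ge2$.

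### 4.2 An unstable direction

**Lemma 4.1.** *If $A\ge A_0$ and $\varepsilon\le\varepsilon_0(A)$, there is $\psi$ with zero mean such that $Q(\psi)<-\varepsilon^{-1/200}\|\psi\|_*^2$.*

*Proof.* Otherwise, for a fixed large $A$, there is an almost stable sequence of such steady states. The sets $T_k$ are non-empty. Along a subsequence, $T_k$ converges to a set $\Sigma$ in the Hausdorff distance, the boundary points in Definition 2.1 converge to some $x_1$, and $\vartheta_k\to\vartheta$ in $C^1(\overline\Omega)$.

By Lemma 3.3, $\vartheta=0$ on $\Sigma$, and so $|\vartheta|\le C/A$. By (4.1) and (4.2), $\partial_\nu\vartheta>0$ on $\Gamma$.

We may assume that, locally on $\overline\Omega\setminus\Sigma$, the sign of $\varphi_k$ is eventually independent of $k$. Let $D$ be the relatively open set where this sign is negative. Then $x_1\in D$ and $|\Omega\setminus D|\ge m$, and $\vartheta$ vanishes on the relative boundary of $D$. In $D$ we have $\varphi_k\to G_-(\vartheta)$. Since $h(G_-(0))=0$, (4.2) gives
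$$A|\Delta\vartheta|\le C|\vartheta|\quad\text{a.e. in }D.\tag{4.3}$$

Test with the Lipschitz function $w:=\max(-\vartheta,0)\mathbf 1_D$. As $\partial_\nu\vartheta>0$, we get $A\int|\nabla w|^2\le C\int w^2$. The function $w$ vanishes on a set of measure at least $m$, so Poincaré's inequality gives $w=0$ once $A_0$ is large. Thus $\vartheta\ge0$ in $D$.

Let $D_1$ be the component of $D\cap\Omega$ adjacent to $x_1$. Since $\partial_\nu\vartheta(x_1)>0$, (4.3) and the strong maximum principle give $\vartheta>0$ in $D_1$. As $D_1\ne\Omega$, some ball in $D_1$ touches $\Sigma$ at a point $x_0\in\Omega$. Hopf's lemma yields $\nabla\vartheta(x_0)\ne0$.

Near $x_0$, the set $\{\vartheta>0\}$ is connected, avoids $\Sigma$ and meets $D_1$, so it lies in $D$. The set $\{\vartheta<0\}$ avoids both $\Sigma$ and $D$, so $\varphi_k$ is eventually positive there. This contradicts Lemma 3.4. ∎

### 4.3 An unstable eigenvalue

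The next lemma loses the logarithm of an effective dimension. A similar loss occurs in Kahan's estimates for nearly Hermitian matrices [12]. It is the reason why we need an algebraic rate in Lemma 4.1.

**Lemma 4.2.** *Let $\mathbb S$ be self-adjoint, with $e^{t\mathbb S}$ of trace class for all $t>0$ and largest eigenvalue $\Lambda$. Let $\|\mathbb B\|\le\beta$ and $0<t_0<t_1:=1/(2\beta)$. Then $\mathbb L:=\mathbb S+\mathbb B$ has an eigenvalue whose real part $s$ satisfies*
$$(t_1-t_0)s\ge t_1\Lambda-\log\big(5\operatorname{Tr}e^{t_0\mathbb S}\big).$$

*Proof.* Let $\|\cdot\|_1$ denote the trace norm. If $s_i>0$ and $s_0+\dots+s_n=t$, Hölder's inequality for Schatten norms with exponents $t/s_i$ gives
$$\|e^{s_0\mathbb S}\mathbb Be^{s_1\mathbb S}\cdots\mathbb Be^{s_n\mathbb S}\|_1\le\beta^n\operatorname{Tr}e^{t\mathbb S}.$$
Summing the Dyson series, we find $\|e^{t\mathbb L}-e^{t\mathbb S}\|_1\le(e^{\beta t}-1)\operatorname{Tr}e^{t\mathbb S}$. In particular,
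$$|\operatorname{Tr}e^{t_1\mathbb L}|\ge(2-\sqrt e)\,e^{t_1\Lambda},\qquad\|e^{t_0\mathbb L}\|_1\le\sqrt e\,\operatorname{Tr}e^{t_0\mathbb S}.$$

By the theorems of Lidskii and Weyl [17], the trace of a trace class operator is the sum of its eigenvalues, and the sum of their moduli is at most the trace norm. So $\mathbb L$ has eigenvalues $\lambda_j$. With $s:=\max_j\operatorname{Re}\lambda_j$,
$$|\operatorname{Tr}e^{t_1\mathbb L}|\le\sum_je^{t_1\operatorname{Re}\lambda_j}\le e^{(t_1-t_0)s}\|e^{t_0\mathbb L}\|_1 .$$
The claim follows because $\sqrt e/(2-\sqrt e)<5$. ∎

*Proof of Theorem 2.1.* Put $\mathcal L\psi:=-\varepsilon^2\Delta\psi+\Psi''(\varphi)\psi$. On $(H^1)^*$, the linearisation of (1.1) is
$$\langle\mathbb L\psi,w\rangle=-A\int_\Omega\nabla\mathcal L\psi\cdot\nabla w+\int_\Omega\big(\chi\nabla\varsigma\cdot\nabla w+\lambda_ph(\varphi)\varsigma w\big)+\tfrac12\langle\psi,(\lambda_p\sigma-\lambda_a)w\rangle,$$
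with domain $\{\psi\in H^3:\partial_\nu\psi=0\}$. Here $\varsigma$ solves
$$-\Delta\varsigma+\lambda_ch(\varphi)\varsigma=-\tfrac12\lambda_c\sigma\psi,\qquad\partial_\nu\varsigma+K\varsigma=0 .$$
Since $\sigma$ is uniformly Lipschitz, $\|\varsigma\|_{H^1}\le C\|\psi\|_{(H^1)^*}$. Hence all terms of $\mathbb L$ except the first are bounded on $(H^1)^*$, uniformly in $\varepsilon$.

Mass is not conserved, so we have to split off the mean. Take a standard bump $\psi_1$ with integral $1$, supported well inside the healthy patch $B_r(x_1)\cap\Omega$. In this patch $\Psi''(\varphi)\ge\frac13$. By (2.2) and $\varepsilon|\nabla\varphi|\le C$, the gradient $\nabla\varphi$ is bounded in $L^2(\operatorname{supp}\psi_1)$. Thus $\|\nabla\mathcal L\psi_1\|_{L^2}\le C$.

Write $\psi=\psi_0+\langle\psi,1\rangle\psi_1$, and use the uniformly equivalent Hilbert norm $(\|\psi_0\|_*^2+|\langle\psi,1\rangle|^2)^{1/2}$. Define $\mathbb S\psi:=-A\mathcal N\mathcal L\psi_0$. This operator is self-adjoint, with quadratic form $-AQ(\psi_0)$, and $\|\mathbb L-\mathbb S\|\le\beta$ with $\beta$ independent of $\varepsilon$. Lemma 4.1 gives $\Lambda\ge A\varepsilon^{-1/200}$.

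Let $\kappa_j$ be the positive eigenvalues of $\mathcal N$, and put $t_0:=\varepsilon^2/A$. Since $\Psi''\ge-1$, the min–max principle and Weyl's law give
$$\operatorname{Tr}e^{t_0\mathbb S}\le1+\sum_j\exp(\varepsilon^2\kappa_j-\varepsilon^4\kappa_j^2)\le C\varepsilon^{-d}.$$
Lemma 4.2 yields an eigenvalue with real part at least $A\varepsilon^{-1/200}-C|\log\varepsilon|$. Since $A\ge2$, this proves the theorem. ∎

## 5 Affine kinetics

The substitution $\varphi=z\tilde\varphi$ only rescales $t,\varepsilon,a_0,b$ by constants. We may therefore assume $z=1$ and $W=\Psi$.

### 5.1 Stable steady states

Put $a:=a_0+b$ and $v:=\lambda_b(\lambda_b+\mathcal N)^{-1}u$. For a steady state, $\vartheta+\mathcal Ku$ is constant. Hence
$$\Delta\vartheta=au-bv,\qquad\partial_\nu\vartheta=0,\qquad\min u\le v\le\max u .\tag{5.1}$$
Stability implies $Q(\psi)\ge-a\|\psi\|_*^2$.

To prove Theorem 2.2, take any sequence of stable steady states $u_k\ne0$ on $L_k\Omega_0$ with $\varepsilon_k\to0$. It suffices to show that they are $\delta$-invaded for large $k$. In arguments by contradiction we pass to subsequences without comment.

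*Step 1: the sequence is almost stable.* Let $M_k:=\|\vartheta_k\|_{L^\infty}$. We have $\Psi'(\max\varphi_k)\le M_k$ and $\Psi'(\min\varphi_k)\ge-M_k$. By (5.1) and (2.1), it is enough to bound $M_k$.

Suppose $M_k\to\infty$ and, say, $\vartheta_k(x_k)=M_k$. Then $|\varphi_k|\le(1+o(1))M_k^{1/3}$, and $\vartheta_k/M_k$ is uniformly Lipschitz. The functions $M_k^{-1/3}\varphi_k(x_k+\varepsilon_kM_k^{-1/3}\,\cdot)$ converge, after reflection if necessary, to a bounded entire solution of $\Delta f=f^3-1$. Necessarily $f\equiv1$. Then
$$0\ge\Delta\vartheta_k(x_k)\ge(a_0-o(1))M_k^{1/3},$$
a contradiction.

*Step 2: $\limsup\|\varphi_k\|_{L^\infty}\le1$.* Suppose $\max\varphi_k=\varphi_k(x_k)\to s>1$. Then $\vartheta_k(x_k)\ge\Psi'(s)-o(1)$. By Lemma 3.3, the component of $\{\vartheta_k>\Psi'(s)/2\}\subset\overline{\Omega_k}$ containing $x_k$ avoids $T_k$. So $\varphi_k>0$ on this component.

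At a maximum point of $\vartheta_k$ in the component, Lemma 3.3 gives $\varphi_k\ge s-o(1)$. There we get $0\ge\Delta\vartheta_k\ge a_0(s-\varphi_\infty)-o(1)$, which is impossible. The minimum is treated in the same way.

*Step 3: $T_k\ne\emptyset$ for large $k$.* Otherwise $\varphi_k<0$, since its mean is negative. All limits in Lemma 3.3(i) then lie on the increasing branch $G_-$. At a maximum point of $\vartheta_k$ we thus have $u_k=\max u_k-o(1)$, and (5.1) gives $a_0\max u_k\le o(1)$. Likewise $\min u_k\ge-o(1)$.

So $\varphi_k\to\varphi_\infty$ uniformly, and $\Psi''(\varphi_\infty)>0$. Testing $\vartheta_k+\mathcal Ku_k=\mathrm{const}$ with $u_k$ gives $u_k=0$, a contradiction.

*Step 4: $\operatorname{dist}(\cdot,T_k)\to0$ uniformly on $\Omega_k$.* Otherwise, by connectedness, there are $r>0$ and $x_k\in\overline{\Omega_k}$ with $\operatorname{dist}(x_k,T_k)=r$. Translate $x_k$ to $0$. The domains converge locally to a set $\Omega_\infty$, which is $\mathbb R^d$, a half-space, or a translated dilate of $\Omega_0$. Also $\vartheta_k\to\vartheta$ locally in $C^1$ up to the boundary. The limit satisfies $\partial_\nu\vartheta=0$ and has a zero in $\overline{\Omega_\infty}$. We claim that $\vartheta\equiv0$.

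By Lemma 3.3 and Step 2, we have locally uniformly
$$\varphi_k\to G_-(\vartheta)\ \text{ on }\{\vartheta>0\},\qquad\varphi_k\to G_+(\vartheta)\ \text{ on }\{\vartheta<0\}.\tag{5.2}$$
By (5.1), on $\{\vartheta>0\}$,
$$\Delta\vartheta\le-a_0(1+\varphi_\infty)+a(G_-(\vartheta)+1).$$
Similarly, $\Delta\vartheta\ge a_0(1-\varphi_\infty)+a(G_+(\vartheta)-1)$ on $\{\vartheta<0\}$. Hence $|\vartheta|$ is superharmonic wherever it is small and positive.

If all zeros of $\vartheta$ lay on $\partial\Omega_\infty$, Hopf's lemma would contradict $\partial_\nu\vartheta=0$. So, unless $\vartheta\equiv0$, a small ball in $\{\vartheta\ne0\}$ touches the zero set at an interior point. There $\nabla\vartheta\ne0$ by Hopf's lemma, and (5.2) contradicts Lemma 3.4. This proves the claim.

On a ball compactly contained in $B_r\cap\Omega_\infty$, Lemma 3.3 now gives $\varphi_k\to1$ or $\varphi_k\to-1$ uniformly. By (5.1) and Step 2, $\Delta\vartheta_k$ has one sign on this ball and is bounded away from zero. This contradicts $\vartheta\equiv0$.

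*Step 5: the volume fractions.* By Step 4, Lemma 3.3 and (2.1), both $\vartheta_k$ and $\nabla\vartheta_k$ tend to zero uniformly. The function $w_k:=\vartheta_k+av_k/\lambda_b$ satisfies
$$\Delta w_k=a_0v_k=\frac{a_0\lambda_b}{a}(w_k-\vartheta_k).$$
By the maximum principle, $w_k\to0$ uniformly, and hence so does $v_k$.

Integrating (5.1) now gives $\int_{B_\delta(x)\cap\Omega_k}u_k\to0$ uniformly in $x$. By Lemma 3.3(ii), $\varphi_k$ is close to $\pm1$ outside a subset of $B_\delta(x)\cap\Omega_k$ whose measure tends to zero. The volume fractions therefore converge uniformly to $(1\pm\varphi_\infty)/2$. This proves Theorem 2.2. ∎

### 5.2 Generic solutions

In this subsection $\varepsilon$ and $\Omega$ are fixed. We combine the Łojasiewicz–Simon method with the classical argument that generic orbits avoid saddles.

*Global solutions.* Write (2.3) as $\partial_tu+\varepsilon^2\mathcal N^2u=\Delta\Psi'(\varphi)-\mathcal N\mathcal Ku$. The right-hand side is a polynomial map from $X$ to $L^2$. Semilinear parabolic theory [10, Chapter 3] gives a unique local solution $S(t)u_0$, which depends smoothly on $u_0$.

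The identity $\frac{d}{dt}E=-\|\partial_tu\|_*^2$ bounds $u$ in $H^1$. By Agmon's inequality and interpolation,
$$\|\Delta\Psi'(\varphi)\|_{L^2}\le C(1+\|u\|_{H^2}^2)\le C(1+\|\mathcal N^2u\|_{L^2}^{2/3}).$$
Testing with $\mathcal N^2u$ then bounds $u$ in $X$ for all time. By parabolic smoothing, $u$ is bounded in $H^3$ for $t\ge1$.

*Convergence.* The orbit accumulates at some steady state $u_*$. The energy is analytic on the space $V$ of $H^1$ functions with zero mean, and $E''(u_*):V\to V^*$ is Fredholm. Under these conditions the Łojasiewicz–Simon inequality [3] states that $|E(u)-E(u_*)|^{1-\kappa}\le C\|E'(u)\|_{V^*}$ near $u_*$, for some $\kappa\in(0,\frac12]$.

Since $\|E'(u)\|_{V^*}\le C\|\partial_tu\|_*$, we obtain
$$\int_{t_1}^{t_2}\|\partial_tu\|_*\,dt\le C\big(E(u(t_1))-E(u_*)\big)^\kappa\tag{5.3}$$
as long as $u$ stays near $u_*$ and $E(u)\ge E(u_*)$. Interpolating with the $H^3$ bound, we see that the solution is eventually trapped near $u_*$ and converges to it in $X$.

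*A cone condition.* Let $u_*$ be a steady state which is not stable, and put $H:=E''(u_*)$. Diagonalise $H$ with respect to $\|\cdot\|_*$, and write $w=w_-+w_+$ for the splitting into the negative and non-negative eigenspaces. Then $H(w_-)\le-2\gamma\|w_-\|_*^2$ for some $\gamma>0$, and
$$\|w_\pm\|_{L^2}^2\le C(|H(w_\pm)|+\|w_\pm\|_*^2).$$

Let $w$ be the difference of two solutions which stay within distance $r_*$ of $u_*$ in $X$ for all $t\ge n$. Write $\Psi'(\varphi_1)-\Psi'(\varphi_2)=(\Psi''(\varphi_*)+\varrho)w$, where $|\varrho|\le Cr_*$. If $r_*$ is small, then
$$
\begin{aligned}
\frac12\frac d{dt}\big(\|w_-\|_*^2-\|w_+\|_*^2\big)&=-H(w_-)+H(w_+)-\int_\Omega\varrho\,(w_-^2-w_+^2)\\
&\ge\gamma\big(\|w_-\|_*^2-\|w_+\|_*^2\big).
\end{aligned}
$$
As $w$ is bounded, it follows that
$$\|w_-(n)\|_*\le\|w_+(n)\|_* .\tag{5.4}$$

*The exceptional set.* Cover the steady states which are not stable by countably many such open balls $B(u_j,r_j)$. Every datum whose limit is not stable lies in one of the closed sets
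$$\mathcal Z_{j,n}:=\{u_0:\|S(t)u_0-u_j\|_X\le r_j\ \text{ for all }t\ge n\},\qquad j,n\in\mathbb N .$$
Let $\mathcal Z$ be their union.

The derivative $DS(n)(u_0)$ has dense range with respect to $\|\cdot\|_*$. By duality, this follows from backward uniqueness for the adjoint equation, which we prove as in [2]. After reversing time, the adjoint equation reads $\partial_ty+\varepsilon^2\mathcal N^2y=g$ with $\|g\|_*\le C\|\nabla y\|_{L^2}$. The quotient $\Theta:=\|\nabla y\|_{L^2}^2/\|y\|_*^2$ satisfies
$$\Theta'\le C\Theta,\qquad(\log\|y\|_*)'\ge-C(1+\Theta).$$
So a non-zero solution cannot vanish in finite time.

Fix a countable dense set $\mathcal D\subset X$. For each $u_0\in\mathcal Z_{j,n}$ there is $\xi\in\mathcal D$ such that $w:=DS(n)(u_0)\xi$ satisfies $\|w_-\|_*>\|w_+\|_*$. By (5.4), $u_0+s\xi\notin\mathcal Z_{j,n}$ for small $s\ne0$. Hence $\mathcal Z_{j,n}$ is nowhere dense.

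Moreover, the points of $\mathcal Z_{j,n}$ for which a given $\xi$ works form a Borel set, which meets every line parallel to $\xi$ in a countable set. Given a non-degenerate Gaussian measure, choose $\mathcal D$ in its Cameron–Martin space. The conditional measures on these lines have no atoms, so $\mathcal Z$ is null.

For $u_0\notin\mathcal Z$ the limit is stable, and it is non-zero if $E(u_0)<0=E(0)$. Theorem 2.3 now follows from Theorem 2.2. ∎

### 5.3 Dormant spheroids

Let $\gamma:=\Psi'(\varphi_\infty)>0$. Here $o(1)$ denotes quantities which tend to zero as $\varphi_\infty\downarrow-1$, uniformly in $L\ge3$ and $\varepsilon\le\varepsilon_1(\varphi_\infty)\le1$.

Let $\mathcal C$ be the set of radial $u\in V$ such that, for some $R\in[0,L]$, we have $\varphi\ge0$ in $B_R$ and $\varphi\le0$ outside $B_R$. This set is weakly closed, so $E$ has a minimiser $u$ in $\mathcal C$. We show that the constraint is inactive.

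*Step 1: the size of the minimiser.* Consider the following competitor. Let $\varphi=1$ in $B_\rho$, pass linearly to $\varphi_\infty$ in a layer of width $\varepsilon$, and correct the mean by a multiple of a fixed bump in $B_2\setminus B_1$. Its energy is at most
$$-C^{-1}\gamma\rho^d+C\varepsilon\rho^{d-1}+C\rho^{5d/3},$$
where we used $\|\cdot\|_*\le C\|\cdot\|_{L^{6/5}}$ for functions with zero mean supported in $B_2$. Choosing first $\rho$ and then $\varepsilon_1$ small gives $E(u)<0$.

Let $f:=\varphi-1$ in $B_R$ and $f:=u$ outside. For small $\gamma$, the potential term in $E$ is at least $C^{-1}(f^2+f^4)-C\gamma\mathbf 1_{B_R}$. Hence $R>0$ and
$$\varepsilon^2\|\nabla u\|_{L^2}^2+\|u\|_*^2+\int_\Omega(f^2+f^4)\le C\gamma R^d .$$
Pairing $u$ with $(1-|x|/R)_+$ gives $(C^{-1}-C\sqrt\gamma)R^d\le C\sqrt\gamma R^{d-1}$. Thus $R\le C\sqrt\gamma$. Consequently $\varepsilon\|\nabla u\|_{L^2}$, $\|u\|_*$, $\|u\|_{L^2}$ and $\|u\|_{L^4}$ are all $o(1)$.

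*Step 2: variations.* The mean of a variation can be corrected on an annulus where $\varphi<0$. So there is a Lagrange multiplier $\ell$ with the following property. If $\vartheta:=\ell-\mathcal Ku$ is held fixed, the first variation of
$$\int_\Omega\frac{\varepsilon^2}2|\nabla\varphi|^2+\Psi(\varphi)-\vartheta\varphi$$
is non-negative along radial variations which preserve the sign pattern.

We have $\|\nabla\vartheta\|_{L^2}\le C\|u\|_*$ and $|\vartheta'(r)|\le Cr^{1-d/2}\|u\|_{L^2}$. So the total variation of $\vartheta$ on each unit interval is $o(1)$. The variations $\varphi(1+s\zeta)$ give
$$\int_\Omega\vartheta\varphi\zeta=\int_\Omega\Psi'(\varphi)\varphi\zeta+\varepsilon^2\nabla\varphi\cdot\nabla(\varphi\zeta).$$
Take for $\zeta$ a radial tent function on a unit interval in $[1,L]$. By Step 1, we conclude that $\|\vartheta\|_{L^\infty}=o(1)$. Varying by $-\operatorname{sgn}(\varphi)(|\varphi|-2)_+$ then gives $|\varphi|\le2$.

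The inner variations $\varphi(r+s\xi(r))$ show that $P:=\frac{\varepsilon^2}2\varphi'^2-\Psi(\varphi)+\vartheta\varphi$ is locally absolutely continuous on $(0,L]$, with
$$P'=-\frac{d-1}r\varepsilon^2\varphi'^2+\vartheta'\varphi .$$
On each unit interval in $[1,L]$, the variation of $P$ is $o(1)$, and $\Psi(\varphi)=o(1)$ on a set of positive measure. On $(0,1)$ we have $P\ge P(1)-o(1)$. Therefore
$$P\ge-o(1)\quad\text{on }(0,L].\tag{5.5}$$

*Step 3: the constraint is inactive.* By (5.5), $\varepsilon|\varphi'|$ is bounded below almost everywhere on $\{|\varphi|\le\frac12\}$. Also $\varphi'$ is locally bounded on $(0,L]$, and $\varphi$ solves the Euler–Lagrange equation wherever $\varphi\ne0$. So $|\varphi|$ exceeds $\frac12$ between any two zeros, and the zeros in $(0,L]$ are isolated. At an interior zero, the one-sided derivatives have equal non-zero modulus, by continuity of $P$.

A zero without change of sign would be a corner, and increasing $|\varphi|$ near it would lower the energy to first order. The same variation excludes a zero at $r=L$. Hence $R$ is the only zero in $(0,L]$, it is simple, and $\varphi$ is $C^1$ across it.

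The origin has zero capacity, so $u_*:=u$ is a smooth steady state. By (5.5), $\varphi(0)>0$.

Radial functions close to $u_*$ in $X$ are uniformly close to it, and $C^1$-close near $r=R$. They therefore belong to $\mathcal C$ and have energy at least $E(u_*)$. Lyapunov stability follows from (5.3) and the $H^3$ bound, together with continuous dependence on the data for $t\le1$. This proves Theorem 2.4. ∎

## 6 Discussion

For the original system (1.1) we obtain instability, but not a description of generic solutions. No Lyapunov functional is known for (1.1), and Theorem 2.1 does not exclude confined solutions which oscillate for all time. The affine kinetics in (1.2) are a simplification which restores a gradient structure.

Theorem 2.1 needs $\eta=0$ and an affine $h$. Otherwise the linearised source terms have coefficients varying on the scale $\varepsilon$, and are no longer uniformly bounded on $(H^1)^*$.

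All results concern small surface tension at fixed $A$. They do not cover the scaling $A\sim\varepsilon^{-1}$, in which the surface tension stays positive and stable spheroids are expected for some parameters. The exponent $1/200$ is not optimal; the dispersion relation of a planar interface suggests $1/2$.

## 7 Conclusion

In the regime of Theorem 2.1, chemotaxis destabilises every confined steady tumour of (1.1), whatever its shape. With affine kinetics, the only stable states are the homogeneous host and mixtures which fill the domain, and generic solutions converge to one of these. Dormant spheroids exist in that model, but generic small perturbations of them invade the whole tissue.
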